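\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Plank Theorem for Spherical Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a conjecture made by Fejes T\'oth in 1973: if finitely many zones cover a convex domain on the two-dimensional sphere, then the sum of their widths is at least the width of the domain. The bound is attained for every domain and every number of zones. The uncovered point is found among the maximizers of a family of auxiliary functions, and these maximizers are located by a fixed point argument and two trigonometric estimates.
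\end{abstract}

\maketitle

\section{Introduction}

A plank is the set of points lying between two parallel hyperplanes, and the width of a convex body is the width of the thinnest plank that contains it. Tarski asked whether several planks can cover a convex body more economically than one. Bang \cite{Bang} showed that they cannot.

\begin{theorem}[Bang \cite{Bang}]\label{bang}
If a convex body in $\mathbb{R}^d$ is covered by finitely many planks, then the sum of their widths is at least the width of the body.
\end{theorem}

On the unit sphere $\Sph\subset\mathbb{R}^3$ the part of planks is played by zones. The zone of width $\omega\in[0,\pi]$ with pole $a\in\Sph$ is
\begin{equation*}
	\{x\in\Sph : |\ip{a}{x}|\leq \sin(\omega/2)\}.
\end{equation*}
In 1973, Fejes T\'oth \cite{FT} proposed spherical counterparts of Theorem \ref{bang}. The first concerns coverings of the whole sphere. It was proved, in every dimension, by Jiang and Polyanskii.

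\begin{theorem}[Jiang and Polyanskii \cite{JP}]\label{zone}
If the sphere is covered by finitely many zones, then the sum of their widths is at least $\pi$.
\end{theorem}

For zones of equal width, Ortega-Moreno \cite{OM} found a different proof, modelled on Ball's solution of the complex plank problem \cite{Ball}. It was shortened by Zhao \cite{Zhao}. Glazyrin, Karasev and Polyanskii \cite{GKP} then extended it to unequal widths and to bands that need not be centred on great circles. Polyanskii \cite{Pol} strengthened Theorem \ref{zone} in another direction.

Fejes T\'oth also conjectured the full analogue of Theorem \ref{bang}, in which the set to be covered is an arbitrary convex domain on $\Sph$. To state it we fix some terms. We write $d(x,y)\in[0,\pi]$ for the angle between two non-zero vectors, and $\cone A$ for the set of non-negative linear combinations of elements of $A$. A subset of $\Sph$ is \emph{convex} if it is the intersection of $\Sph$ with a convex cone. A \emph{convex domain} is a closed convex set $D\neq\Sph$ with non-empty interior. Its \emph{width} $w(D)$ is the smallest angle of a lune that contains it (see \cite{Las}); a hemisphere counts as a lune of angle $\pi$.

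Theorem \ref{zone} settles the conjecture when $D$ is a cap, because a single zone covers the complement of $D\cup(-D)$. It therefore settles it whenever $D$ contains a cap of diameter $w(D)$. For a small equilateral triangle, however, the inscribed cap gives only about two thirds of the width. To our knowledge the general case has remained open. We prove it here.

\begin{theorem}\label{mainthm}
If a convex domain $D\subset\Sph$ is covered by finitely many zones, then the sum of their widths is at least $w(D)$.
\end{theorem}

A lune lies in a zone whose width equals its angle. Cutting the narrowest lune around $D$ into $n$ lunes therefore shows that the bound is attained for every $D$ and every $n$. The case of one zone shows that $w(D)$ is also the width of the narrowest zone containing $D$. For equal widths, Theorem \ref{mainthm} says that for any unit vectors $v_1,\dots,v_n\in\mathbb{R}^3$ there is a point $v\in D$ with
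\begin{equation*}
	|\ip{v_k}{v}|\geq \sin\frac{w(D)}{2n}
\end{equation*}
for all $k$. When $D$ is a hemisphere this is the three-dimensional case of the theorem in \cite{OM}.

Polarity turns Theorem \ref{mainthm} into a statement about great circles. When $K$ below is a cap, the statement is equivalent to Theorem \ref{zone} on $\Sph$.

\begin{theorem}\label{thm2}
Let $K\subset\Sph$ be a non-empty closed convex set contained in an open hemisphere, and let $C_1,\dots,C_n$ be closed caps of angular radii $t_1,\dots,t_n$. If
\begin{equation*}
	\diam K+2(t_1+\dots+t_n)<\pi,
\end{equation*}
then some great circle is disjoint from $K$ and from all the caps.
\end{theorem}

The plan of the proof resembles that of \cite{OM}. There one does not look for a good point directly. One maximizes an auxiliary function, describes the maximizer by its stationarity equation, and then locates it by combining its global maximality with trigonometry in two-dimensional slices.

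We differ from \cite{OM} in two ways. First, our auxiliary function is not a product but the sum that underlies the arguments of Bang \cite{Bang} and of Jiang and Polyanskii \cite{JP}, and we rely on the merging lemma of \cite{JP}. Second, a general domain has no centre towards which the maximizer could be steered. We therefore add a variable linear term and study the values of this term for which several maximizers appear at once. The main new ingredient is an estimate for the angles between three such maximizers and their median.

\subsection{Organization of the paper} Section 2 defines extremal vectors and reduces Theorem \ref{mainthm} to a theorem about their location. That theorem is proved in Section 3. Section 4 contains the deduction of Theorem \ref{thm2}.

\section{Extremal Vectors}

Suppose that $x$ maximizes a function of the form
\begin{equation*}
	\ip{y}{x}+\sum_{k=1}^n\phi(\ip{b_k}{x})
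\end{equation*}
on the sphere, and that the function is differentiable at $x$. Then $x$ satisfies the Lagrange equation
\begin{equation*}
	\lambda x=y+\sum_{k=1}^n\phi'(\ip{b_k}{x})\,b_k .
\end{equation*}
With $y=0$ and $\phi(t)=\log|t|$ this is the equation behind the inverse eigenvectors of \cite{OM}. We shall take $\phi(t)=|t|$ and let $y$ vary. With this choice, the difference of two maximizers with the same $y$ and $\lambda$ involves only the zones that separate them.

It is convenient to work with open zones
\begin{equation*}
	Z_k=\{x\in\Sph:|\ip{a_k}{x}|<\sin t_k\},\qquad k=1,\dots,n,
\end{equation*}
where $a_k\in\Sph$, $t_k>0$, and the total width $W=2\sum_k t_k$ is less than $\pi$. Put
\begin{equation*}
	b_k=(\sin t_k)\,a_k,\qquad t(I)=\sum_{k\in I}t_k,\qquad z_\eps=\sum_{k=1}^n\eps_kb_k
\end{equation*}
for $I\subset\{1,\dots,n\}$ and $\eps\in\{-1,1\}^n$. We call the family \emph{reduced} if
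\begin{equation}\label{reduced}
	\Big|\sum_{k\in I}\eps_kb_k\Big|\leq\sin t(I)
\end{equation}
for all $I$ and $\eps$. The next proposition is the merging argument of Jiang and Polyanskii \cite{JP}. We include its short proof.

\begin{proposition}\label{merge}
The union of a finite family of open zones of total width $W<\pi$ is contained in the union of a reduced family of total width $W$.
\end{proposition}

\begin{proof}
Suppose that the family is not reduced, and let $I$ be a minimal set for which (\ref{reduced}) fails. Then $|I|\geq2$. After replacing some $a_k$ by $-a_k$, the vector $b=\sum_{k\in I}b_k$ and the number $t=t(I)<\pi/2$ satisfy $|b|>\sin t$ and $|b-b_k|\leq\sin(t-t_k)$ for every $k\in I$.

If $d(b,a_k)>t-t_k$ for some $k\in I$, then
\begin{align*}
	|b-b_k|^2&>|b|^2-2|b|\sin t_k\cos(t-t_k)+\sin^2t_k\\
	&=\big(|b|-\sin t_k\cos(t-t_k)\big)^2+\sin^2t_k\sin^2(t-t_k)\\
	&\geq\cos^2t_k\sin^2(t-t_k)+\sin^2t_k\sin^2(t-t_k)=\sin^2(t-t_k),
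\end{align*}
which is impossible. Hence $d(b,a_k)\leq t-t_k$, and $Z_k$ lies in the open zone of width $2t$ with pole $b/|b|$. Replace the zones indexed by $I$ with this one. The total width is unchanged and the number of zones drops, so the process ends with a reduced family.
\end{proof}

Now fix a reduced family. Since $|z_\eps|\leq\sin(W/2)<1$, the set
\begin{equation*}
	\{y\in\mathbb{R}^3:|y+z_\eps|\leq1\text{ for all }\eps\}
\end{equation*}
is a convex body with the origin in its interior. For $u\in\Sph$, let $y(u)$ be the positive multiple of $u$ on its boundary. The map $u\mapsto y(u)$ is continuous. The function
\begin{equation*}
	F_u(x)=\ip{y(u)}{x}+\sum_{k=1}^n|\ip{b_k}{x}|=\max_\eps\,\ip{y(u)+z_\eps}{x}
\end{equation*}
has maximum $1$ on $\Sph$. Its maximizers are exactly those vectors $y(u)+z_\eps$ that have norm $1$.

\begin{definition}
If $p=y(u)+z_\eps$ has norm $1$, we say that $p$ is an \emph{extremal vector} for $u$ with \emph{sign} $\eps$.
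\end{definition}

Every $u$ has at least one extremal vector. The first assertion below is a form of Bang's lemma \cite{Bang}.

\begin{proposition}\label{extremal}
If $p$ is an extremal vector for $u$ with sign $\eps$, then
\begin{equation}\label{cell}
	\eps_k\ip{a_k}{p}\geq\sin t_k
\end{equation}
for all $k$, and $\ip{p}{u}>0$.
\end{proposition}

\begin{proof}
Changing the $k$th sign gives $|p-2\eps_kb_k|\leq1=|p|$. This says that $\eps_k\ip{b_k}{p}\geq|b_k|^2$, which is (\ref{cell}). Moreover,
\begin{equation*}
	2\ip{p}{y(u)}=1+|y(u)|^2-|z_\eps|^2>0. \qedhere
\end{equation*}
\end{proof}

In particular, $p$ avoids all the zones and satisfies the stationarity equation $p=y(u)+\sum_k\sgn(\ip{b_k}{p})\,b_k$. Theorem \ref{mainthm} will follow from the next result, which limits how the extremal vectors can be fenced off by great circles.

\begin{theorem}\label{location}
Consider a reduced family of total width $W<\pi$, and let $E\subset\Sph$ be a closed convex set contained in an open hemisphere. Suppose that for every $\eps\in\{-1,1\}^n$ there is $e_\eps\in E$ such that
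\begin{equation}\label{fence}
	\ip{e_\eps}{p}\leq0
\end{equation}
for all extremal vectors $p$ with sign $\eps$, whatever the value of $u$. Then $\diam E\geq\pi-W$.
\end{theorem}

\begin{proof}[Theorem \ref{location} implies Theorem \ref{mainthm}]
Let
\begin{equation*}
	E=D^*=\{e\in\Sph:\ip{e}{x}\geq0\text{ for all }x\in D\}.
\end{equation*}
This set is non-empty, closed and convex. It lies in the open hemisphere centred at any interior point of $D$. The hemispheres centred at $e,e'\in E$ meet in a lune of angle $\pi-d(e,e')$, and every lune containing $D$ arises in this way. Hence
\begin{equation}\label{polar}
	\diam D^*=\pi-w(D).
\end{equation}

Suppose that $D$ is covered by zones of total width less than $w(D)$. Enlarging them slightly and applying Proposition \ref{merge}, we obtain a reduced family of open zones that covers $D$ and has total width $W<w(D)$. For each $\eps$, the set
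\begin{equation*}
	U_\eps=\{x\in\mathbb{R}^3:\eps_k\ip{a_k}{x}\geq|x|\sin t_k\text{ for all }k\}
\end{equation*}
is a convex cone. Its unit vectors lie in none of the zones, so it meets $\cone D$ only at the origin. It can therefore be separated from the interior of $\cone D$ by a plane through the origin. This gives $e_\eps\in E$ with $\ip{e_\eps}{x}\leq0$ on $U_\eps$.

By (\ref{cell}), every extremal vector with sign $\eps$ belongs to $U_\eps$, so (\ref{fence}) holds. Theorem \ref{location} and (\ref{polar}) now give $w(D)\leq W$, a contradiction.
\end{proof}

It remains to prove Theorem \ref{location}.

\section{The Proof of Theorem \ref{location}}

Throughout this section we keep the notation of Theorem \ref{location} and put
\begin{equation*}
	\Delta=\diam E,\qquad w=\pi-\Delta .
\end{equation*}
We assume, for a contradiction, that $W<w$.

The proof has two steps. In the first we find a direction $u$ whose extremal vectors surround a point of $E$ in a suitable sense. In the second we show that extremal vectors for the same $u$ are too close to one another to do this.

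Let $p_1,p_2,p_3$ be extremal vectors for the same $u$, with signs $\eps^1,\eps^2,\eps^3$; repetitions are allowed. Let $\eps^*$ be the sign vector that agrees, in each coordinate, with at least two of these three. We call
\begin{equation*}
	s=y(u)+z_{\eps^*}
\end{equation*}
the \emph{median} of the triple. It lies in the unit ball, but not necessarily on the sphere. Whenever $p_i$ denotes an extremal vector with sign $\eps^i$, we write $e_i$ for $e_{\eps^i}$.

The first step is carried out by the following lemma.

\begin{lemma}\label{findu}
\leavevmode
\begin{itemize}
	\item[(i)] There are $u\in\Sph$ and extremal vectors $p_1,p_2,p_3$ for $u$ such that $\conv\{p_1,p_2,p_3\}$ meets $\cone\{e_1,e_2,e_3\}$.
	\item[(ii)] If $W<\pi/2$, then there are $u\in\Sph$, $m\in\{1,2,3\}$, extremal vectors $p_1,\dots,p_m$ for $u$, and a point $x\in\cone\{e_1,\dots,e_m\}$ with the following property: $x$ is a convex combination of medians of triples of extremal vectors for $u$, each of which extends the list $(p_1,\dots,p_m)$.
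\end{itemize}
\end{lemma}

The second step rests on the next lemma, which is the heart of the argument.

\begin{lemma}\label{triple}
Let $p_1,p_2,p_3$ be extremal vectors for the same $u$, with median $s$.
\begin{itemize}
	\item[(i)] We have $d(p_1,p_2)+d(p_2,p_3)+d(p_3,p_1)\leq2W$.
	\item[(ii)] If $W<\pi/2$, then $\ip{s}{u}>0$, and the angles $\alpha_i=d(s,p_i)$ satisfy $\alpha_i+\alpha_j\leq W$ for $i\neq j$. Moreover, for every $\omega\in(W,\pi/2]$,
	\begin{equation}\label{key}
		\sum_{i=1}^3\sin\alpha_i\cos(\omega-\alpha_i)<\sin\omega .
	\end{equation}
\end{itemize}
\end{lemma}

We shall set these upper bounds against three lower bounds that involve only the geometry of $E$. The first is immediate. Let $x$ be a non-zero vector in $\cone\{e,e'\}$, where $e,e'\in E$, and let $p,p'\in\Sph$ satisfy $\ip{e}{p}\leq0$ and $\ip{e'}{p'}\leq0$. Then
\begin{equation}\label{twopoint}
	d(x,p)+d(x,p')\geq\Big(\frac\pi2-d(x,e)\Big)+\Big(\frac\pi2-d(x,e')\Big)=\pi-d(e,e')\geq w .
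\end{equation}
The other two deal with narrow and with wide domains, respectively.

\begin{lemma}\label{narrow}
Suppose that $w\leq\pi/2$. Let $s\neq0$ and $p\in\Sph$ satisfy $\alpha=d(s,p)<w$. If $f$ and $s-f$ belong to $\cone E$, and $\ip{f}{p}\leq0$, then
\begin{equation*}
	\ip{f}{s}\leq|s|^2\,\frac{\sin\alpha\cos(w-\alpha)}{\sin w}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{wide}
Suppose that $w>\pi/2$. Let $e_1,e_2,e_3\in E$ and $p_1,p_2,p_3\in\Sph$ satisfy $\ip{e_i}{p_i}\leq0$ for each $i$. If $\conv\{p_1,p_2,p_3\}$ meets $\cone\{e_1,e_2,e_3\}$, then
\begin{equation*}
	d(p_1,p_2)+d(p_2,p_3)+d(p_3,p_1)\geq2w .
\end{equation*}
\end{lemma}

Before proving the four lemmas, we put them together.

\begin{proof}[Lemmas \ref{findu}--\ref{wide} imply Theorem \ref{location}]
Suppose first that $w>\pi/2$, and take the triple given by Lemma \ref{findu}(i). Its perimeter is at least $2w$ by (\ref{fence}) and Lemma \ref{wide}. It is at most $2W$ by Lemma \ref{triple}(i). This contradicts $W<w$.

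Now suppose that $w\leq\pi/2$, so that $W<\pi/2$. Take $u$, $m$, $p_1,\dots,p_m$ and $x$ from Lemma \ref{findu}(ii). Each of the medians making up $x$ has positive inner product with $u$, so $x\neq0$.

If $m=1$, each of these medians makes an angle at most $W<\pi/2$ with $p_1$, and so $\ip{x}{p_1}>0$. But $x$ is a positive multiple of $e_1$, and this contradicts (\ref{fence}).

If $m=2$, each of the medians lies in the cone over the set
\begin{equation*}
	\{q\in\Sph:d(q,p_1)+d(q,p_2)\leq W\}.
\end{equation*}
This set is convex, because $W<\pi/2$ and the function $d(\cdot,p)$ is convex along arcs in the open hemisphere centred at $p$. Hence $d(x,p_1)+d(x,p_2)\leq W$, which contradicts (\ref{twopoint}).

If $m=3$, then $x$ is the median $s$ of $p_1,p_2,p_3$. Write $s=f_1+f_2+f_3$, where $f_i$ is a non-negative multiple of $e_i$. Since $\alpha_i\leq W<w$, Lemma \ref{narrow} applies to each pair $f_i,p_i$. Together with (\ref{key}) for $\omega=w$, it gives
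\begin{equation*}
	|s|^2=\sum_{i=1}^3\ip{f_i}{s}\leq\frac{|s|^2}{\sin w}\sum_{i=1}^3\sin\alpha_i\cos(w-\alpha_i)<|s|^2,
\end{equation*}
which is absurd.
\end{proof}

\begin{remark}
Part (ii) of Lemma \ref{triple} should be compared with a Euclidean fact: a connected graph whose length is at most the width of a convex body fits inside a translate of the body (see \cite{AKP}). Here the graph is the tripod joining $s$ to $p_1,p_2,p_3$. On the sphere, the bounds that we obtain for its legs allow $\alpha_1+\alpha_2+\alpha_3$ to exceed $W$, and (\ref{key}) is the substitute for a bound on its length. The proof of Lemma \ref{wide} borrows an idea from \cite{BB}, namely that a shortest closed polygon subject to constraints of this kind is a billiard trajectory.
\end{remark}

We begin with Lemma \ref{triple}, since it is used in the proof of Lemma \ref{findu}.

\begin{proof}[Proof of Lemma \ref{triple}]
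Let $I_i$ be the set of coordinates in which $\eps^i$ differs from $\eps^*$. By the definition of $\eps^*$, the sets $I_1,I_2,I_3$ are pairwise disjoint. Put
\begin{equation*}
	A_i=p_i-s=2\sum_{k\in I_i}\eps^i_kb_k .
\end{equation*}
For $i\neq j$, the vector $p_i-p_j=A_i-A_j$ is twice a signed sum of the $b_k$ over $I_i\cup I_j$. By (\ref{reduced}), its length is at most $2\sin(t(I_i)+t(I_j))$. Hence $d(p_i,p_j)\leq2t(I_i)+2t(I_j)$, and (i) follows by summing over the three pairs.

Now let $W<\pi/2$. Define $\theta_i\in[0,\pi]$ by
\begin{equation*}
	L_i=|A_i|=2\sin(\theta_i/2).
\end{equation*}
By (\ref{reduced}) we have $\theta_i\leq2t(I_i)$, and so
\begin{equation*}
	\Theta=\theta_1+\theta_2+\theta_3\leq W<\frac\pi2 .
\end{equation*}

We first bound the defect $\kappa=1-|s|^2\geq0$. Since $|s+A_i|=1$, we have $2\ip{s}{A_i}+L_i^2=\kappa$. For $i\neq j$, the point $s+A_i+A_j$ has the form $y(u)+z_\eps$. So it lies in the unit ball, and
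\begin{equation*}
	1\geq|s+A_i+A_j|^2=|s|^2+2\kappa+2\ip{A_i}{A_j}.
\end{equation*}
Therefore
\begin{equation}\label{obtuse}
	\ip{A_i}{A_j}\leq-\frac\kappa2\qquad(i\neq j).
\end{equation}
If $\kappa>0$, then all the $L_i$ are positive, and (\ref{obtuse}) gives
\begin{equation*}
	0\leq\Big|\sum_i\frac{A_i}{L_i}\Big|^2\leq3-\kappa\sum_{i<j}\frac1{L_iL_j}.
\end{equation*}
Thus, whether or not $\kappa$ is positive,
\begin{equation}\label{defect}
	\kappa(L_1+L_2+L_3)\leq3L_1L_2L_3 .
\end{equation}

By (\ref{defect}) and the inequality of the arithmetic and geometric means,
\begin{equation*}
	\kappa\leq\frac{(L_1+L_2+L_3)^2}9\leq\frac{\Theta^2}9<\frac12 .
\end{equation*}
Also $|z_{\eps^*}|^2\leq\sin^2(W/2)<1/2$. Hence
\begin{equation*}
	2\ip{s}{y(u)}=|s|^2+|y(u)|^2-|z_{\eps^*}|^2>0 .
\end{equation*}
This proves that $\ip{s}{u}>0$, and in particular that $s\neq0$. If $\Theta=0$, then all the $\alpha_i$ vanish and nothing remains to be proved. So assume that $\Theta>0$.

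Put $\Pi=\sin\theta_1\sin\theta_2\sin\theta_3$. We have the elementary inequalities
\begin{equation}\label{elementary}
	\sum_iL_i\geq2\sin\frac\Theta2,\qquad\prod_i\cos\frac{\theta_i}2\geq\cos\frac\Theta2,\qquad\sum_i\sin\theta_i\geq\sin\Theta .
\end{equation}
Since $L_i=\sin\theta_i/\cos(\theta_i/2)$, the first two of them turn (\ref{defect}) into
\begin{equation}\label{defect2}
	\kappa\sin\Theta\leq3\Pi .
\end{equation}
The first, combined with the Cauchy--Schwarz inequality, also gives
\begin{equation}\label{cs}
	\sum_i(1-\cos\theta_i)=\frac12\sum_iL_i^2\geq\frac16\Big(\sum_iL_i\Big)^2\geq\frac{1-\cos\Theta}3 .
\end{equation}

Next we compute the angles $\alpha_i$. Put $X_i=|s|\sin\alpha_i$ and $Y_i=|s|\cos\alpha_i$. Then
\begin{equation*}
	Y_i=\ip{s}{p_i}=\frac{1+|s|^2-L_i^2}2=\cos\theta_i-\frac\kappa2
\end{equation*}
and
\begin{equation*}
	X_i^2=1-\kappa-Y_i^2\leq\sin^2\theta_i-\kappa(1-\cos\theta_i).
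\end{equation*}
In particular $X_i\leq\sin\theta_i$. By (\ref{obtuse}) and the bound $\Theta<\pi/2$,
\begin{equation*}
	\frac\kappa2\leq L_2L_3\leq\frac{(\theta_2+\theta_3)^2}4\leq\sin(\theta_2+\theta_3)<\cos\theta_1 .
\end{equation*}
Thus $Y_1>0$, and in the same way $Y_2,Y_3>0$. So every $\alpha_i$ is less than $\pi/2$.

The addition formulas give the identity
\begin{equation*}
	\sum_i\sin\theta_i\cos(\Theta-\theta_i)=\sin\Theta-2\Pi .
\end{equation*}
Using the bounds on $X_i$ and $Y_i$, this identity, the last inequality in (\ref{elementary}), (\ref{cs}) and (\ref{defect2}), we obtain
\begin{align*}
	|s|^2\sum_i\sin\alpha_i\cos(\Theta-\alpha_i)
	&=\cos\Theta\sum_iX_iY_i+\sin\Theta\sum_iX_i^2\\
	&\leq\sin\Theta-2\Pi-\frac\kappa2\cos\Theta\sum_i\sin\theta_i-\kappa\sin\Theta\sum_i(1-\cos\theta_i)\\
	&\leq\sin\Theta-2\Pi-\kappa\sin\Theta\Big(\frac{\cos\Theta}2+\frac{1-\cos\Theta}3\Big)\\
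	&\leq\sin\Theta-\frac23\kappa\sin\Theta-\frac13\kappa\sin\Theta\\
	&=|s|^2\sin\Theta .
\end{align*}
That is,
\begin{equation}\label{keyTheta}
	\sum_i\sin\alpha_i\cos(\Theta-\alpha_i)\leq\sin\Theta .
\end{equation}

All three terms on the left of (\ref{keyTheta}) are non-negative. Keep only those with indices $i\neq j$, and use $2\sin\alpha\cos(\Theta-\alpha)=\sin\Theta+\sin(2\alpha-\Theta)$. This gives
\begin{equation*}
	\sin(\alpha_i+\alpha_j-\Theta)\cos(\alpha_i-\alpha_j)\leq0 .
\end{equation*}
The cosine is positive and $\alpha_i+\alpha_j-\Theta<\pi$. Hence $\alpha_i+\alpha_j\leq\Theta\leq W$.

Finally, dividing (\ref{keyTheta}) by $\sin\Theta$ yields
\begin{equation*}
	\sum_i\sin^2\alpha_i+\cot\Theta\sum_i\sin\alpha_i\cos\alpha_i\leq1 .
\end{equation*}
If all the $\alpha_i$ vanish, then (\ref{key}) is trivial. Otherwise the second sum is positive, and replacing $\cot\Theta$ by the smaller number $\cot\omega$ makes the inequality strict. This is (\ref{key}).
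\end{proof}

\begin{proof}[Proof of Lemma \ref{findu}]
We start with a general observation. Let $e:\Sph\to\conv E$ be continuous. Let $X$ assign to each $u\in\Sph$ a non-empty convex set $X(u)\subset\mathbb{R}^3$, and suppose that the graph of $X$ is compact. We claim that there are $u\in\Sph$ and $x\in X(u)$ such that
\begin{equation}\label{alternative}
	\ip{x}{u}\leq0\qquad\text{or}\qquad x\in\cone\{e(u)\}.
\end{equation}

To see this, let $B$ be the closed unit ball, and define a set-valued map on $B$ by
\begin{equation*}
	\Phi(0)=-\conv E,\qquad\Phi(ru)=rX(u)-(1-r)e(u)\quad(0<r\leq1,\ u\in\Sph).
\end{equation*}
It has a closed graph, and its values are non-empty convex subsets of some closed ball $B'$. For $\varphi\in B'$, let $M(\varphi)$ be the set of minimizers of $\ip{\cdot}{\varphi}$ on $B$. Kakutani's theorem \cite{Kak} states that a map with closed graph, sending the points of a compact convex set in $\mathbb{R}^N$ to non-empty convex subsets of that set, has a fixed point. Applied to $(v,\varphi)\mapsto M(\varphi)\times\Phi(v)$ on $B\times B'$, it gives $v\in M(\varphi)$ with $\varphi\in\Phi(v)$.

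If $\varphi\neq0$, then $v=-\varphi/|\varphi|$, and the first alternative in (\ref{alternative}) holds with $u=v$ and $x=\varphi$. If $\varphi=0$, then $v\neq0$, because $E$ lies in an open hemisphere and so $0\notin\conv E$. Writing $v=ru$, we get $rx=(1-r)e(u)$ for some $x\in X(u)$. This is the second alternative, and the claim is proved.

Now take a sequence of triangulations of $\Sph$ whose mesh tends to $0$, obtained by radial projection from the boundaries of simplicial polytopes. Label each vertex $v$ of the $N$th triangulation with the sign $\eps(v)$ of some extremal vector for $v$. Let $\lambda_v(u)$ be the barycentric coordinates of $u$, and put
\begin{equation*}
	e^{(N)}(u)=\sum_v\lambda_v(u)\,e_{\eps(v)} .
\end{equation*}
We shall use the following consequence of the continuity of $y$. If vertices $v_N$ carrying a fixed label $\eps$ converge to $u$, then $y(u)+z_\eps$ is an extremal vector for $u$.

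To prove (i), apply the claim to $e^{(N)}$ and to the single-valued map
\begin{equation*}
	X^{(N)}(u)=\Big\{y(u)+\sum_v\lambda_v(u)\,z_{\eps(v)}\Big\}.
\end{equation*}
We obtain points $u_N$ and $x_N$. Choose a triangle containing $u_N$. Pass to a subsequence along which $u_N\to u$, $x_N\to x$, the labels $\eps^1,\eps^2,\eps^3$ of this triangle are constant, and the same alternative in (\ref{alternative}) holds.

The vectors $p_i=y(u)+z_{\eps^i}$ are extremal for $u$, and $x\in\conv\{p_1,p_2,p_3\}$. Proposition \ref{extremal} gives $\ip{x}{u}>0$, which rules out the first alternative. Since finitely generated cones are closed, $x\in\cone\{e_1,e_2,e_3\}$.

To prove (ii), let $\eps^*(\tau)$ be the coordinatewise majority of the three labels of a triangle $\tau$. Apply the claim to $e^{(N)}$ and to
\begin{equation*}
	X^{(N)}(u)=y(u)+\conv\{z_{\eps^*(\tau)}:\tau\text{ is a closed triangle containing }u\}.
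\end{equation*}
This map has a compact graph, since every triangle containing a point close enough to $u$ also contains $u$. Again we obtain points $u_N$ and $x_N$. Let $\sigma_N$ be the smallest face of the triangulation that contains $u_N$. Only the labels of $\sigma_N$ contribute to $e^{(N)}(u_N)$, and every triangle containing $u_N$ has $\sigma_N$ as a face.

There are only finitely many sign vectors. So we may pass to a subsequence along which $u_N\to u$, $x_N\to x$, the same alternative in (\ref{alternative}) holds, and the following data are constant: the list $\eps^1,\dots,\eps^m$ of labels of $\sigma_N$, and the set of triples of labels of the triangles containing $u_N$. Every label involved is the sign of an extremal vector for $u$.

Put $p_i=y(u)+z_{\eps^i}$. Then $x$ is a convex combination of medians of triples that extend $(p_1,\dots,p_m)$. Lemma \ref{triple}(ii) gives $\ip{x}{u}>0$. Hence the second alternative holds, and $x\in\cone\{e_1,\dots,e_m\}$.
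\end{proof}

\begin{proof}[Proof of Lemma \ref{narrow}]
The right-hand side is non-negative, so we may assume that $\ip{f}{s}>0$. Since $d(f,p)\geq\pi/2$, the angle $\psi=d(f,s)$ satisfies
\begin{equation*}
	0<\frac\pi2-\alpha\leq\psi<\frac\pi2 .
\end{equation*}
Thus $0$, $f$ and $s$ are the vertices of a non-degenerate plane triangle. Its angle at $f$ is $\gamma=\pi-d(f,s-f)\geq\pi-\Delta=w$. By the law of sines,
\begin{equation*}
	|f|=|s|\,\frac{\sin(\psi+\gamma)}{\sin\gamma}=|s|(\cos\psi+\sin\psi\cot\gamma)\leq|s|(\cos\psi+\sin\psi\cot w).
\end{equation*}
Therefore
\begin{equation*}
	\ip{f}{s}=|f||s|\cos\psi\leq|s|^2\,\frac{\sin w+\sin(2\psi+w)}{2\sin w}.
\end{equation*}
Since $\alpha<w\leq\pi/2$, we have
\begin{equation*}
	\frac\pi2\leq\pi-2\alpha+w\leq2\psi+w\leq\frac{3\pi}2 .
\end{equation*}
The sine is decreasing on this range, so $\sin(2\psi+w)\leq\sin(2\alpha-w)$. The lemma follows from $\sin w+\sin(2\alpha-w)=2\sin\alpha\cos(w-\alpha)$.
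\end{proof}

\begin{proof}[Proof of Lemma \ref{wide}]
Here $\Delta<\pi/2$. Fix $e_1,e_2,e_3$ and put $Q=\Sph\cap\cone\{e_1,e_2,e_3\}$. The triples $(p_1,p_2,p_3)$ that satisfy the hypotheses form a compact set. Choose one of least perimeter $2L$, and suppose, for a contradiction, that $L<w$.

Three unit vectors whose convex hull contains the origin have perimeter $2\pi$. Since $L<\pi$, our three points lie in an open hemisphere. Hence $P=\Sph\cap\cone\{p_1,p_2,p_3\}$ is an arc or a spherical triangle, and it meets $Q$. For every $q\in Q$ and every $i$ we have
\begin{equation}\label{positive}
	\ip{e_i}{q}\geq\cos\Delta>0 .
\end{equation}
In particular, no $p_i$ lies in $Q$. We distinguish three cases.

\emph{Case 1: $P$ is an arc.} Let $x\in P\cap Q$. After relabelling, $P$ has endpoints $p_1$ and $p_2$, and $p_3$ lies between $p_1$ and $x$. Since $p_3\neq x$, we can write $p_3=\lambda p_1+\mu x$ with $\lambda>0$ and $\mu\geq0$. From $\ip{e_3}{p_3}\leq0<\ip{e_3}{x}$ we get $\ip{e_3}{p_1}\leq0$.

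Now $x\in\cone\{e,e_2\}$ for some unit vector $e\in\cone\{e_1,e_3\}$, and this vector satisfies $\ip{e}{p_1}\leq0$. By (\ref{twopoint}),
\begin{equation*}
	L=d(p_1,p_2)=d(x,p_1)+d(x,p_2)\geq w,
\end{equation*}
a contradiction.

\emph{Case 2: $P$ is a triangle and $Q$ misses its interior.} Then $Q$ contains a point $x$ in the relative interior of a side, say the side $p_1p_2$. Let $\Gamma$ be the great circle through this side. No point of $Q$ lies strictly on the same side of $\Gamma$ as $p_3$, because the arc from $x$ to such a point would enter the interior of $P$. So $Q\cap\Gamma$ is spanned by those $e_k$ that lie on $\Gamma$. It is an arc or a point, and it contains $x$ but neither $p_1$ nor $p_2$. Hence some $e_k$ lies on the side $p_1p_2$.

Put $\beta=\pi/2-\Delta$. For $i=1,2$ we have
\begin{equation*}
	d(e_k,p_i)\geq d(e_i,p_i)-d(e_i,e_k)\geq\beta .
\end{equation*}
If $k\in\{1,2\}$, then $L\geq d(p_1,p_2)\geq\pi/2+\beta=w$, a contradiction.

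If $k=3$, let $q_1$ and $q_2$ be the two points of the side $p_1p_2$ at distance $\beta$ from $e_3$. Then $q_1+q_2=(2\cos\beta)e_3$, and so $\ip{q_1}{p_3}+\ip{q_2}{p_3}\leq0$. This means that $d(q_1,p_3)+d(q_2,p_3)\geq\pi$. By the triangle inequality,
\begin{equation*}
	2L\geq d(q_1,q_2)+d(q_1,p_3)+d(q_2,p_3)\geq2\beta+\pi=2w,
\end{equation*}
again a contradiction.

\emph{Case 3: $P$ is a triangle and $Q$ meets its interior.} This property survives small movements of the vertices. So each $p_i$ is a local minimizer of the perimeter on the hemisphere $\ip{e_i}{\cdot}\leq0$, with the other two vertices held fixed.

Let $2\beta_i<\pi$ be the angle of $P$ at $p_i$. The gradient of the perimeter with respect to $p_i$ is $-2\cos\beta_i$ times the unit tangent vector along the inner bisector, and so it is not zero. By the Lagrange condition, $\ip{e_i}{p_i}=0$ and this unit tangent vector is $e_i$.

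Let $c_i$ be the length of the side opposite $p_i$. Let $\nu$ be the pole of the great circle through $p_1$ and $p_2$ that lies on the same side as $p_3$. Let $\xi_1$ and $\xi_2$ be the unit tangents to this circle at $p_1$ and $p_2$, both oriented from $p_1$ towards $p_2$. Then
\begin{equation*}
	e_1=\cos\beta_1\,\xi_1+\sin\beta_1\,\nu,\qquad e_2=-\cos\beta_2\,\xi_2+\sin\beta_2\,\nu,\qquad\ip{\xi_1}{\xi_2}=\cos c_3 .
\end{equation*}
The half-angle formulas of spherical trigonometry read
\begin{equation*}
	\sin^2\beta_i=\frac{\sin(L-c_j)\sin(L-c_k)}{\sin c_j\sin c_k},\qquad\cos^2\beta_i=\frac{\sin L\sin(L-c_i)}{\sin c_j\sin c_k},
\end{equation*}
where $\{i,j,k\}=\{1,2,3\}$. They give
\begin{align*}
	\ip{e_1}{e_2}&=\sin\beta_1\sin\beta_2-\cos\beta_1\cos\beta_2\cos c_3\\
	&=\sin\beta_3\,\frac{\sin(L-c_3)-\sin L\cos c_3}{\sin c_3}=-\sin\beta_3\cos L .
\end{align*}
By (\ref{positive}), this number is at least $\cos\Delta>0$. Hence $-\cos L\geq\cos\Delta$, that is, $L\geq\pi-\Delta=w$. This is the final contradiction.
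\end{proof}

\section{The Proof of Theorem \ref{thm2}}

Let $D=K^*$. Since $K$ is non-empty and lies in an open hemisphere, $D$ is a convex domain. The bipolar theorem gives $D^*=K$, and so, by (\ref{polar}),
\begin{equation*}
	w(D)=\pi-\diam K>2(t_1+\dots+t_n).
\end{equation*}
Let $a_k$ be the centre of $C_k$. The great circle with pole $x$ meets $C_k$ exactly when $x$ lies in the zone of width $2t_k$ with pole $a_k$. By Theorem \ref{mainthm}, these zones do not cover $D$. Their union is closed and $D$ is the closure of its interior, so they miss some interior point $x$ of $D$. For such a point, $\ip{x}{e}>0$ for every $e\in K$. The great circle with pole $x$ is therefore disjoint from $K$ and from every $C_k$. \qed

\begin{remark}
The constant $\pi$ in Theorem \ref{thm2} cannot be improved, whatever the shape of $K$. If equality holds in the hypothesis, we may place the caps one after another along the continuation of a diameter of $K$. The sets then cover half of a great circle, and every great circle meets one of them.
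\end{remark}

\begin{remark}
Theorem \ref{mainthm} concerns domains on $\Sph$, the setting of Fejes T\'oth's conjecture. The reductions of Section 2 work in every dimension. On a sphere of higher dimension, however, the fixed point argument produces more than three extremal vectors, and we have no substitute for Lemma \ref{triple}. The corresponding question for convex bodies on higher-dimensional spheres is not settled here.
\end{remark}

\end{document}
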